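\documentclass[leqno]{amsart}
\usepackage{enumerate,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{q}{}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\operatorname{\bf E}}
\newcommand{\pE}{\operatorname{\widetilde{\bf E}}}
\newcommand{\e}{\varepsilon}
\newcommand{\xn}{\mathcal{X}_n}
\newcommand{\yn}{\mathcal{Y}_n}
\newcommand{\tsp}{\mathrm{TSP}}
\newcommand{\hk}{\mathrm{HK}}
\newcommand{\btsp}{\beta_{\tsp}^d}
\newcommand{\sat}{\operatorname{sat}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dist}{\operatorname{dist}}

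\begin{document}

\title[Separating the Euclidean TSP from its relaxations]
{Separating the Euclidean TSP from its relaxation hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The shortest tour through $n$ random points of $[0,1]^d$ has length
asymptotic to $\btsp n^{\frac{d-1}{d}}$. Frieze and Pegden proved that the
Held--Karp relaxation has a smaller constant, and Pegden and Sevekari showed
that this remains true after adding comb inequalities of bounded size. We
prove, for every $d\ge2$, that the separation survives the simultaneous
addition of all comb and clique-tree inequalities, of every size, any fixed
level of the Lasserre hierarchy, all symmetric linear and semidefinite
relaxations of any fixed polynomial size, and any fixed number of rounds of
split or Chv\'atal--Gomory cuts. Each of these hierarchies is asymptotically
exact if and only if its level tends to infinity. We also show that the
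smallest branch and bound tree based on any of these bounds has size
$e^{\Theta(n)}$.
\end{abstract}

\maketitle

\section{Introduction}

Beardwood, Halton and Hammersley \cite{BHH} determined how the shortest tour
through random points grows. Let $X_1,X_2,\dots$ be independent and uniform in
$[0,1]^d$, where $d\ge2$, and let $\xn=(X_1,\dots,X_n)$. Then, for a constant
$\btsp>0$,
\begin{equation}\label{e.bhh}
\tsp(\xn)\sim\btsp\, n^{\frac{d-1}{d}}\qquad a.s.
\end{equation}

Lower bounds on a tour are usually obtained from convex relaxations. Write
$V=[n]$ and $E=\binom V2$. For $x\in\R^E$, let $x(A:B)$ be the total weight of
the edges between disjoint sets $A,B$, and let $x(\delta S)=x(S:V\setminus S)$.
A \emph{relaxation} $P$ is a sequence of convex sets $P_n\subseteq\R^E$
containing the incidence vectors of all tours. Its value on $\xn$ is
$P(\xn)=\inf_{x\in P_n}c\cdot x$, where $c_{uv}=\|X_u-X_v\|$. The basic example
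is the Held--Karp relaxation
\[
\hk_n=\bigl\{x\in[0,1]^E:\ x(\delta\{v\})=2\ \ (v\in V),\quad
x(\delta S)\ge2\ \ (\varnothing\ne S\subsetneq V)\bigr\}.
\]

Goemans and Bertsimas \cite{GB} proved the analogue of \eqref{e.bhh} for
$\hk$ and asked whether the two constants agree. Frieze and Pegden \cite{FP}
showed that $\beta_{\hk}^d<\btsp$, along with several other separations. They
deduced that branch and bound with the Held--Karp bound takes time
$e^{\Omega(n/\log^6n)}$ on $\xn$. The strongest extension that we know of is due
to Pegden and Sevekari \cite{PS}. They showed that a gap remains when all comb
inequalities on a bounded number of cities are added. For branch and bound they
obtained $e^{\Omega(n/\operatorname{polylog}n)}$ in that case, and
$e^{\Omega(\sqrt n)}$ for combs on $O(\log n/\log\log n)$ cities. For stronger
systems there are lower bounds on specially constructed instances
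\cite{CCH,CD,Y}, but these do not address random points.

\bigskip
We remove the restriction on the size of the combs, and treat the standard
hierarchies at the same time. Fix $k\ge1$, and consider the following
conditions on $x\in\hk_n$.

\begin{enumerate}[(a)]
\item \emph{Combs and clique trees.} Take a nonempty family of pairwise
disjoint \emph{handles} $H\subseteq V$ and a family of pairwise disjoint
\emph{teeth} $T\subseteq V$. Suppose that each tooth has a city in no handle,
and each handle $H$ meets an odd number $h_H\ge3$ of teeth. Then we require
\begin{equation}\label{e.clique}
\sum_H\bigl(x(\delta H)-h_H-1\bigr)+\sum_T\bigl(x(\delta T)-2\bigr)\ge0 .
\end{equation}
All tours satisfy this \cite{GP,BC}. It is a comb inequality if there is one
handle, and a clique-tree inequality if the intersection graph is a tree. We do
not bound the number or the sizes of the sets.

\item \emph{Local cuts} \cite{ABCC}. For each partition of $V$ into
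$j\le k$ nonempty parts, the vector $(x(V_a:V_b))_{a<b}$ lies in the convex
hull of the connected multigraphs on $[j]$ with all degrees even.

\item \emph{Level $k$ of the Lasserre hierarchy.} There is a linear functional
$\mathcal L$ on real functions on $\{0,1\}^E$ which sends $1$ to $1$ and the
$e$th coordinate function to $x_e$, such that $\mathcal L(fq^2)\ge0$ whenever
$\deg q\le k$ and $f$ is affine and nonnegative on $\hk_n$. Up to a shift in
the level, this implies the Sherali--Adams and Lov\'asz--Schrijver conditions
\cite{Lau}.

\item \emph{Symmetric semidefinite programs.} The point $x$ lies in every
symmetric semidefinite relaxation of size $m\le n^k$. As in \cite{FSP}, this
means a set $\Pi(\{Y\in\mathcal A:Y\succeq0\})$ containing all tours, where
$\mathcal A$ is an affine space of symmetric $m\times m$ matrices, $\Pi$ is
linear, and some representation $\rho:S_n\to GL_m(\R)$ satisfies
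\[
\rho(\sigma)Y\rho(\sigma)^T\in\mathcal A,\qquad
\Pi\bigl(\rho(\sigma)Y\rho(\sigma)^T\bigr)=\sigma\cdot\Pi(Y)
\]
for all $\sigma\in S_n$ and $0\preceq Y\in\mathcal A$. Here $S_n$ acts by
relabeling the cities. Diagonal matrices give the symmetric linear programs of
Yannakakis \cite{Y}.
\end{enumerate}
The \emph{split closure} of a convex set $P_n$ is
\[
\bigcap_{a\in\Z^E,\ b\in\Z}\conv\{x\in P_n:\ a\cdot x\le b\ \text{ or }\
a\cdot x\ge b+1\}.
\]
It satisfies every Chv\'atal--Gomory cut for $P_n$. Let $R^k_n$ be obtained by
imposing all of (a)--(d) on $\hk_n$, and then taking the split closure $k$
times. Our main result is the following.

\begin{theorem}\label{t.main}
For all $d\ge2$ and $k\ge1$ there is a $\gamma>0$ such that
\[
\limsup_{n\to\infty}\frac{R^k(\xn)}{n^{\frac{d-1}{d}}}\le\btsp-\gamma
\qquad a.s.
\]
\end{theorem}

The gap must depend on $k$. A \emph{linear forest} is a disjoint union of
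paths. For $2\le k<n$, let $L^k_n$ consist of the $x$ with all degrees $2$ whose
restriction to each set $S$ of at most $k$ cities is a convex combination of
linear forests on $S$. A dissection argument in the style of Karp \cite{Karp}
and of Redmond and Yukich \cite{RY} gives:

\begin{theorem}\label{t.limit}
For any set $X$ of $n>k\ge2$ points in $[0,1]^d$,
\[
\tsp(X)-L^k(X)\le C_d\,k^{-\frac1{d(d-1)}}\,n^{\frac{d-1}{d}}.
\]
\end{theorem}

Together the two theorems say exactly when a hierarchy attains the constant
$\btsp$.

\begin{corollary}\label{c.iff}
Let $P^k$ be obtained from $\hk$ by any one of the following: local cuts with at
most $k$ parts; $k$ rounds of the Chv\'atal--Gomory, split,
Lov\'asz--Schrijver, Sherali--Adams or Lasserre procedure; or intersection with
all symmetric linear, or all symmetric semidefinite, relaxations of size at most
$n^k$. Then $P^{k(n)}(\xn)\sim\tsp(\xn)$ a.s.\ if and only if $k(n)\to\infty$.
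\end{corollary}

For branch and bound we find the correct order of the exponent. The model is
that of \cite{FP}, and is recalled in Section \ref{s.bb}.

\begin{theorem}\label{t.bb}
For all $d\ge2$ and $k\ge1$ there is a $\theta>0$ such that the following holds
a.s.\ for all large $n$. Every branch and bound tree for $\xn$ which uses $R^k$,
or any weaker relaxation, has at least $e^{\theta n}$ leaves. This is so even if
the tree need only certify the lower bound $(1-\theta)\tsp(\xn)$. On the other
hand, some tree with $e^{O(n)}$ nodes certifies $\tsp(\xn)$ using only $\hk$.
\end{theorem}

As in \cite{FP}, we prove separation by finding linearly many isolated copies of
one configuration in $\xn$. The idea of taking this configuration from a
hardness reduction appears in \cite{FP2}, where it is used against heuristics
for \emph{finding} tours. Our configuration encodes a system of equations
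modulo $2$ which sums of squares cannot refute \cite{Gri,Sch}. We turn the
system into a planar graph with the exclusive-or device of Garey, Johnson and
Tarjan \cite{GJT}, and turn the graph into a point set with Koebe's circle
packing theorem. The disks then certify the length of the best tour, as they do
for the necklace tours of \cite{ERW}.

A single fractional point will satisfy all of our constraints. It is an average
of genuine tours, moved slightly towards a fictitious solution of the equations.
Shrinking towards an interior point in order to survive Chv\'atal--Gomory cuts
is an idea found in Singh and Talwar \cite{ST}. Our treatment of symmetric
programs follows \cite{Y,FSP,Br}.

\begin{remark}
We do not estimate $\gamma$, which is extremely small in our proof, and we do
not show that the ratio in Theorem \ref{t.main} converges. We have not been able
to remove the symmetry assumption in (d); see Section \ref{s.final}.
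\end{remark}

\section{Tame Relaxations}\label{s.tame}

In this section we isolate the one property of $R^k$ that we need. No geometry
is involved.

We consider real functions on a cube $\{0,1\}^N$, and write $\E$ for the uniform
average. The degree of a function is that of its multilinear polynomial, and a
\emph{$j$-junta} is a function depending on at most $j$ coordinates. We use two
facts from Nisan and Szegedy \cite{NS}:
\begin{enumerate}[(F1)]
\item a nonzero function of degree at most $s$ is nonzero on at least a
$2^{-s}$ fraction of the cube;
\item a $\{0,1\}$-valued function of degree at most $s$ is an $s2^s$-junta.
\end{enumerate}
A \emph{pseudo-expectation of level $D$} is a linear functional $\pE$ on
functions on the cube such that $\pE1=1$ and $\pE q^2\ge0$ whenever
$\deg q\le D$. A nonnegative $j$-junta $f$ is the square of a $j$-junta, so
\begin{equation}\label{e.junta}
\pE fq^2\ge0\qquad\text{whenever }\deg q\le D-j.
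\end{equation}

An \emph{$r$-local family} assigns to each $z\in\{0,1\}^N$ a permutation
$\sigma_z\in S_n$, in such a way that each function $z\mapsto\sigma_z(v)$ is an
$r$-junta and all the $\sigma_z$ have the same sign. We regard $\sigma_z(v)$ as
the position of city $v$ on a tour, and write $\tau(z)\in\{0,1\}^E$ for the
incidence vector of that tour. Thus each $\tau_e$ is a $2r$-junta. Fixing some
coordinates of $z$ gives another $r$-local family.

\begin{definition}\label{d.tame}
A relaxation $P$ is \emph{tame} if for every $r$ there are $D$ and
$\e\in(0,1]$ such that
\[
(1-\e)\E\tau+\e\pE\tau\in P_n
\]
for all $n$ and $N$, every $r$-local family, and every pseudo-expectation of
level $D$.
\end{definition}

We may always increase $D$, and by convexity we may always decrease $\e$. So a
finite intersection of tame relaxations is tame, as is any intersection for
which the constants are uniform.

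\begin{proposition}\label{p.tame}
$R^k$ is tame for every $k$.
\end{proposition}

This follows from Lemmas \ref{l.las}, \ref{l.sym}, \ref{l.cuts} and
\ref{l.split} below. Throughout their proofs we fix $r\ge1$ and an $r$-local
family.

\begin{lemma}\label{l.las}
Level $k$ of the Lasserre hierarchy is tame.
\end{lemma}
\begin{proof}
Let $u_0\in S$ and $v_0\notin S$, and direct both arcs of the tour from $u_0$ to
$v_0$. Each arc leaves $S$ once more than it enters, so
\[
\tau(\delta S)-2=2\sum_{u\in S,\ v\notin S}
\mathbf 1[\,uv\text{ is a tour edge directed from $v$ to $u$}\,].
\]
Each indicator is determined by the positions of $u,v,u_0,v_0$. Thus the slack of
every inequality defining $\hk_n$ is a sum of nonnegative $4r$-juntas, while the
degree equations hold identically. By Farkas' lemma, $f(\tau)$ is a sum of
nonnegative $4r$-juntas for every affine $f$ which is nonnegative on $\hk_n$.

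If $\deg q\le k$ then $q(\tau)$ has degree at most $2rk$. By \eqref{e.junta}, the
functional $\mathcal L(F)=\pE F(\tau)$ satisfies (c) when $D=2rk+4r$. Taking
$q=1$ shows that $\pE\tau\in\hk_n$. So we may take $\e=1$.
\end{proof}

\begin{lemma}\label{l.sym}
Symmetric semidefinite relaxations of size at most $n^k$ are tame, with
constants depending only on $k$ and $r$.
\end{lemma}
\begin{proof}
For $n\ge n_0(k)$, an irreducible representation of $S_n$ of dimension at most
$n^k$ has a Young diagram with a row or a column of length at least $n-k$
\cite{Ras,EFP}. In the first case its matrix entries are linear combinations of
the functions $\mathbf 1[\sigma(v_1)=i_1,\dots,\sigma(v_k)=i_k]$ \cite{EFP}. In
the second case they are such combinations multiplied by the sign of $\sigma$.

Apply this to the irreducible constituents of
$\sigma\mapsto\rho(\sigma^{-1})^T$. Since the sign of $\sigma_z$ is constant,
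every entry of $\rho(\sigma_z^{-1})$ has degree at most $kr$ in $z$. Choose
$0\preceq Y_0\in\mathcal A$ projecting to the tour $1,2,\dots,n$, and put
\[
Y(z)=\rho(\sigma_z^{-1})\,Y_0\,\rho(\sigma_z^{-1})^T .
\]
Then $Y(z)\in\mathcal A$ and $\Pi(Y(z))=\tau(z)$. Since $\pE Y$ is an affine
combination of the $Y(z)$, it lies in $\mathcal A$ and projects to $\pE\tau$. For
each vector $\xi$, the function
$\xi^TY(z)\xi=\|Y_0^{1/2}\rho(\sigma_z^{-1})^T\xi\|^2$ is a sum of squares of
functions of degree at most $kr$. So $\pE Y\succeq0$ if $D\ge kr$, and we may
take $\e=1$.

If $n<n_0$, the whole family depends on at most $rn_0$ coordinates. For
$D\ge rn_0$, \eqref{e.junta} then shows that $\pE\tau$ is a convex combination
of tours.
\end{proof}

For cutting planes we need $\e<1$. Given $D$, let
\[
\omega(f)=\sup\,(\E f-\pE f),
\]
the supremum being over pseudo-expectations of level $D$. This quantity is
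subadditive and positively homogeneous, and is unchanged by adding a constant to
$f$. By \eqref{e.junta},
\begin{equation}\label{e.omega}
\omega(f)\le\E f\qquad\text{if $f$ is a sum of nonnegative $D$-juntas.}
\end{equation}
Let $p(z)$ be the slack of an inequality at $\tau(z)$. If
$\omega(p)\le C\E p$ with $C\ge1$, then the point in Definition \ref{d.tame}
satisfies the inequality for $\e=1/C$. Integrality enters through the next
observation.

\begin{observation}\label{o.round}
Suppose that $p\ge0$ is integer valued and has degree at most $s$. If
$\omega(p)\le C(\E p+1)$, then $\omega(p)\le C(1+2^s)\E p$.
\end{observation}
\begin{proof}
By (F1), either $p=0$ or $1\le2^s\E p$.
\end{proof}

\begin{lemma}\label{l.cuts}
Conditions (a) and (b) define tame relaxations.
\end{lemma}
\begin{proof}
Put $s=6r4^r$, $D=s$ and $\lambda=1+2^s$.

We begin with (b). The convex hull in (b) is a rational polyhedron whose
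recession cone is the nonnegative orthant \cite{CFN}. So (b) is expressed by
inequalities $a\cdot x\ge b$ with nonnegative integer coefficients and
$b\le C(k)$. For $p=a\cdot\tau-b$, \eqref{e.omega} gives
$\omega(p)\le\E p+C(k)$, and Observation \ref{o.round} applies.

Now consider \eqref{e.clique}. For each nonempty intersection $A=H\cap T$ of a
handle and a tooth, let
\[
c_A=\tau(A:T\setminus A),\qquad o_A=\tau(A:V\setminus T).
\]
Call $A$ \emph{light} if $\E c_A\le3$, and \emph{heavy} otherwise. A nonzero
$\tau_e$ has mean at least $4^{-r}$, so $c_A$ is an $s$-junta when $A$ is light.
Let $y_A=\mathbf 1[c_A=0]$ if $A$ is light, and $y_A=0$ if $A$ is heavy. The
slack of \eqref{e.clique} is $\sum_Tp_T+\sum_Hp_H$, where
\[
p_T=\tau(\delta T)-2-2\sum_{A\subseteq T}y_A,\qquad
p_H=\tau(\delta H)-h_H-1+2\sum_{A\subseteq H}y_A .
\]
These functions are integer valued and have degree at most $s$. It suffices to
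show that each satisfies $\omega(p)\le8\lambda^2\E p$.

\emph{Teeth.} If $y_A=1$, no tour edge joins $A$ to the rest of $T$. The sets
$A\subseteq T$ with $y_A=1$ do not exhaust $T$. At least two tour edges leave
$T$ from each of them, and at least two leave from the remainder of $T$. Hence
$p_T\ge0$, and also $f_A:=o_A-2y_A\ge0$ for every $A$. By \eqref{e.omega},
\[
\omega(f_A)\le\omega(o_A)+2\omega(1-y_A)\le\E o_A+2\le\E f_A+4,
\]
so Observation \ref{o.round} gives $\omega(f_A)\le4\lambda\E f_A$. Now $p_T+2$ is
the sum of the $f_A$ and of some of the $\tau_e$. Therefore
$\omega(p_T)\le4\lambda(\E p_T+2)$, and a second use of Observation
\ref{o.round} gives $\omega(p_T)\le8\lambda^2\E p_T$.

\emph{Handles.} Since the teeth are disjoint, $p_H+1$ is the sum of the
functions $g_A=c_A+2y_A-1$ for $A\subseteq H$ and of some of the $\tau_e$. If $A$
is light, then $g_A$ is a nonnegative $s$-junta. If $A$ is heavy, then
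$\E g_A>2$ and $\omega(g_A)\le\E c_A\le2\E g_A$. Thus
$\omega(p_H)\le2(\E p_H+1)$.

If some $A\subseteq H$ is heavy, then $\E p_H\ge1$, so $\omega(p_H)\le4\E p_H$.
Otherwise $p_H\ge-1$ everywhere. But $p_H$ is even, because $\tau(\delta H)$ is
even and $h_H$ is odd. So $p_H\ge0$, and Observation \ref{o.round} gives
$\omega(p_H)\le2\lambda\E p_H$.
\end{proof}

\begin{lemma}\label{l.split}
The split closure of a tame relaxation is tame.
\end{lemma}
\begin{proof}
Let $D,\e$ be the constants for $P$ and $r$. Put $j=2r4^r$, and let $\pE$ have
level $D+j+2r$. Fix $a\in\Z^E$, and let
\[
Q=\conv\{x\in P_n:\ a\cdot x\in\Z\}.
\]
This set contains all tours, and the intersection of these sets over all $a$
lies in the split closure. We claim that there are $\mu\in[\e/2,1]$ and a
probability measure $\nu$ on the cube, of density at most $2^j$ with respect to
the uniform measure, such that
\begin{equation}\label{e.claim}
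\mu\pE\tau+(1-\mu)\E_\nu\tau\in Q .
\end{equation}
The claim suffices. Indeed, the uniform measure dominates $2^{-j}\nu$. So we can
mix the point \eqref{e.claim}, with weight $2^{-j}$, with genuine tours and
obtain $2^{-j}\mu\pE\tau+(1-2^{-j}\mu)\E\tau\in Q$. Hence the constant
$2^{-j-1}\e$ works for every $a$.

To prove the claim, put
\[
y=(1-\e)\E\tau+\e\pE\tau\in P_n,\qquad b=\lfloor a\cdot y\rfloor,\qquad
f=a\cdot\tau-b,
\]
and let $B$ be the set of $z$ with $f(z)\notin\{0,1\}$.

\emph{Case 1: $B\ne\varnothing$.} The function $f(f-1)$ has degree at most $4r$,
so $B$ has measure at least $2^{-4r}\ge2^{-j}$ by (F1). For $z\in B$, we have
$f(z)\le-1$ or $f(z)\ge2$. So the segment from $y$ to the midpoint
$\frac12(y+\tau(z))$ contains a point $x$ with $a\cdot x\in\{b,b+1\}$. The
midpoint lies between $x$ and $\tau(z)$, and hence in $Q$. Averaging over
$z\in B$ gives \eqref{e.claim} with $\mu=\e/2$, where $\nu$ is a mixture of the
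uniform measures on the cube and on $B$.

\emph{Case 2: $B=\varnothing$.} By (F2), $f$ depends only on a set $J$ of at most
$j$ coordinates. For $\alpha\in\{0,1\}^J$, let $\mathbf 1_\alpha$ be the
indicator of the subcube $z_J=\alpha$, and let $\E_\alpha$ be the average over
it. The numbers $\mu_\alpha=\pE\mathbf 1_\alpha$ are nonnegative and sum to $1$.
If $\mu_\alpha>0$, then $\pE_\alpha F=\pE(\mathbf 1_\alpha F)/\mu_\alpha$ is a
pseudo-expectation of level $D$ on the subcube. Thus
\[
y_\alpha=(1-\e)\E_\alpha\tau+\e\pE_\alpha\tau\in P_n .
\]
Since $a\cdot\tau$ is a constant integer on the subcube, $y_\alpha\in Q$. If
$\mu_\alpha=0$, then $\pE(\mathbf 1_\alpha\tau_e)=0$, by \eqref{e.junta} applied
to $\mathbf 1_\alpha\tau_e$ and $\mathbf 1_\alpha(1-\tau_e)$. Hence
$\sum_\alpha\mu_\alpha y_\alpha$ has the form \eqref{e.claim} with $\mu=\e$,
where $\nu$ is a mixture of the uniform measures on the subcubes.
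\end{proof}

\section{Separating the constants}\label{s.sep}

We will show that every tame relaxation is separated from the TSP. Consider a
system of $M\ge1$ equations modulo $2$ in variables $z_1,\dots,z_N$, each
prescribing the sum of three distinct variables. Let $\sat(z)$ be the number of
equations that $z$ satisfies, so that $\E\sat=M/2$. Our starting point is the
following.

\begin{theorem}[Grigoriev \cite{Gri}, Schoenebeck \cite{Sch}]\label{t.xor}
For all $D$ and $\e>0$ there is such a system with
$\max_z\sat(z)\le(\frac12+\frac\e4)M$, and a pseudo-expectation of level $D$ with
$\pE\sat=M$.
\end{theorem}

We transfer this system to a planar graph, then to a point set, and finally to
$\xn$.

\subsection*{A planar graph}
Our graphs have two \emph{terminals} $s,t$, and a \emph{Hamilton path} always
runs from $s$ to $t$. Some edges will be \emph{marked}, and $w(\pi)$ denotes the
number of marked edges on a path $\pi$.

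\begin{lemma}\label{l.graph}
For any system as above, there is a simple graph $G$ with marked edges such
that:
\begin{enumerate}[(i)]
\item $G$ is planar, and remains so when a new vertex is joined to $s$ and $t$;
\item one can choose an endpoint of each marked edge so that the chosen vertices
are distinct, pairwise nonadjacent, of degree $3$, and different from $s,t$;
\item every Hamilton path $\pi$ has $w(\pi)\le\max_z\sat(z)$;
\item there are Hamilton paths $\pi_z$, $z\in\{0,1\}^N$, with
$w(\pi_z)=\sat(z)$, such that the position of each vertex on $\pi_z$ is an
$8$-junta.
\end{enumerate}
\end{lemma}

We build $G$ with two operations on plane multigraphs, taken from \cite{GJT}.
Call an edge \emph{forced} if every Hamilton path uses it.

To insert a \emph{bundle} into a forced edge $uv$, replace it by edges $uu'$ and
$v'v$ and by two or three parallel edges between the new vertices $u',v'$. A
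Hamilton path must use $uu'$, $v'v$ and exactly one of the parallel edges. So
the new Hamilton paths are the old ones together with a choice of parallel edge.
We draw the bundle as a small lens, and call the two edges bounding the lens its
\emph{sides}.

To join edges $e=p_0p_5$ and $f=q_0q_5$ of a common face by a \emph{ladder},
subdivide them by $p_1,\dots,p_4$ and $q_1,\dots,q_4$. Then join $p_i$ to $q_i$,
for $1\le i\le4$, by disjoint paths of length two across the face, called
\emph{rungs}. A ladder has $12$ new vertices.

\begin{observation}\label{o.ladder}
The Hamilton paths of the new graph correspond bijectively to the Hamilton paths
of the old graph which use exactly one of $e,f$. The new path is obtained by
replacing that edge by a path through the $12$ new vertices. It contains
$p_0p_1$ if and only if the old path contains $e$.
\end{observation}
\begin{proof}
The rungs are forced, since their midpoints have degree $2$. So along $e$ the
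path uses either $\{p_0p_1,p_2p_3,p_4p_5\}$ or $\{p_1p_2,p_3p_4\}$, and similarly
along $f$. The same choice on both would close a cycle through two rungs.
Opposite choices give a path through all $12$ vertices, from $p_0$ to $p_5$ or
from $q_0$ to $q_5$.
\end{proof}

A side which already carries a ladder can receive another, since $p_0p_1$ can
stand in for it.

We can also impose the condition ``exactly one of $e,f$'' when $e$ and $f$ are
joined by a simple arc which crosses only forced edges. Insert a two-edge bundle
at each crossing, and put a ladder along each piece of the arc. If $g_i,g_i'$
indicate the use of the two sides of the $i$th of these $j$ bundles, the
resulting conditions are
\[
e+g_1=g_1+g_1'=g_1'+g_2=\dots=g_j+g_j'=g_j'+f=1 .
\]
They have a solution exactly when $e+f=1$, and it is then unique. We call this
\emph{linking} $e$ and $f$. If we start from a path and attach ladders only to
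the sides of bundles, from outside their lenses, then every edge outside the
lenses remains forced. The lenses are disjoint closed disks, so any two sides
can be linked.

\begin{proof}[Proof of Lemma \ref{l.graph}]
We first construct \emph{cells}. In a square, draw a path between terminals
placed low on the left and right boundaries, passing close to the middle of each
of the four boundary segments. At those four places insert two-edge bundles,
called west, east, north and south. In each of them the side facing the boundary
is the \emph{port}, and the other side is the \emph{back}. All links in the cell
are drawn inside the square, leaving the ports exposed.

Link the west and east backs, and link the north and south backs. The Hamilton
paths now correspond to the pairs $(a,b)\in\{0,1\}^2$. The east port is used when
$a=1$, the west when $a=0$, the south when $b=1$, and the north when $b=0$.

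Given $a_0\in\{0,1\}$, we can also \emph{forbid} the pair $(a_0,1)$. Insert a
three-edge bundle into a forced edge. Link one of its sides to the south back,
so that this side is used exactly when $b=1$. Link its other side to the east or
west back, so that it is used exactly when $a=a_0$. Since exactly one of the
three edges is used, the path for $(a_0,1)$ disappears and each of the other
three pairs still has exactly one path.

Now arrange cells in a grid, with small gaps between them. There is a row for
each variable $z_i$. For each equation $\phi$ there are eight consecutive
columns $(\phi,\alpha)$, one for each assignment $\alpha$ to its three
variables. If $z_i$ occurs in $\phi$, the cell in row $i$ and column
$(\phi,\alpha)$ forbids $(1-\alpha_i,1)$. The other cells forbid nothing.

Join the terminals of neighboring cells in each row, and join consecutive rows
alternately at their right and left ends, outside the grid. This makes a single
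chain of cells, whose two free terminals are $s$ and $t$. The joining edges are
bridges, so a Hamilton path consists of a Hamilton path in each cell. Finally,
join each pair of facing ports of horizontally or vertically adjacent cells by a
ladder across the gap. These \emph{outer} ladders cross nothing. The result is
$G$. It is simple, since each bundle has at most one edge which was not
subdivided, and it satisfies (i).

By Observation \ref{o.ladder}, the outer ladders force $a$ to have a constant
value $z_i$ along row $i$, and $b$ to have a constant value $u_{\phi,\alpha}$
along column $(\phi,\alpha)$. So the Hamilton paths of $G$ correspond to the pairs
$(z,u)$ such that
\[
u_{\phi,\alpha}=1\ \Longrightarrow\ z_\phi=\alpha,
\]
where $z_\phi$ is the restriction of $z$ to the variables of $\phi$. For each
column in which $\alpha$ satisfies $\phi$, mark the edge $p_0p_1$ on the south
port of its top cell. This edge is used exactly when $u_{\phi,\alpha}=1$, which
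gives (iii). Choosing the endpoints $p_1$ gives (ii).

Let $\pi_z$ be the path with $u_{\phi,\alpha}=\mathbf 1[z_\phi=\alpha]$, so that
$w(\pi_z)=\sat(z)$. It consists of one stretch for each cell, in a fixed order.
The stretch covers the cell and the outer ladders on the ports that it uses.
Consider the cell in row $i$ and column $(\phi,\alpha)$. The order of the
vertices in its stretch is determined by $z_i$ and $z_\phi$. We check that the
same is true of the number of vertices before the stretch.

Only the outer ladders with exactly one end in an earlier cell can affect this
number. At most one of them is horizontal, and $z_i$ determines which of its
cells covers it. Each column has at most one such vertical ladder, and the
earlier (upper) cell covers it exactly when $u=1$ in that column. For an equation
$\phi'\ne\phi$, either all eight of its columns have such a ladder or none does,
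and exactly one of the eight has $u=1$. So $\phi'$ contributes a constant, and
the contribution of $\phi$ depends only on $z_\phi$.

Each vertex can lie in the stretches of at most two cells. Its position
therefore depends on at most $8$ variables, proving (iv).
\end{proof}

\subsection*{A point set}
Fix $G$ as in Lemma \ref{l.graph}, and let $w^*=\max_z\sat(z)$. We regard $\R^2$
as a coordinate plane of $\R^d$, and let $U$ be the open unit ball of $\R^d$.

\begin{lemma}\label{l.coins}
Let $\xi\ne\xi'$ be points of the unit circle in $\R^2$. For every sufficiently
small $\eta>0$ there are points $p_v\in U\cap\R^2$, $v\in V(G)$, and a number
$\Lambda$ such that:
\begin{enumerate}[(i)]
\item for each Hamilton path $\pi$, the polygonal path which starts at $\xi$,
follows $\pi$, and ends at $\xi'$ has length $\Lambda-\eta w(\pi)$;
\item if finitely many polygonal paths in $\R^d$ have their ends outside $U$ and
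together visit every $p_v$, then their total length inside $U$ is at least
$\Lambda-\eta w^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
Koebe's theorem \cite{Koebe} states that every finite simple planar graph is the
tangency graph of a family of round disks on the sphere with disjoint interiors.
Apply it to $G$ with a new vertex joined to $s$ and $t$. After a M\"obius
transformation, the disk of the new vertex is the exterior of the unit circle,
and it touches the disks of $s$ and $t$ at $\xi$ and $\xi'$. Let $p_v$ and
$\rho_v$ be the center and radius of the disk of $v$, and define
\[
\ex(uv)=\|p_u-p_v\|-\rho_u-\rho_v,\qquad \ex(v)=1-\|p_v\|-\rho_v .
\]
These excesses vanish on the edges of $G$ and at $s,t$. All the others are at
least $2\gamma_0$, for some $\gamma_0>0$.

Let $v$ be the chosen endpoint of a marked edge. Consider the three excesses of
the edges at $v$ as a function of $(p_v,\rho_v)\in\R^3$. The rows of its Jacobian
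are $(n_i,-1)$, where $n_1,n_2,n_3$ are distinct unit vectors. Three distinct
points of a circle are not collinear, so the Jacobian is invertible. For small
$\eta$ we can therefore perturb $(p_v,\rho_v)$ so that the marked edge has excess
$-\eta$ and the other two still have excess $0$. The chosen vertices are
nonadjacent, so we can do this at all of them at once. If $\eta$ is small enough,
the positive excesses remain at least $\gamma_0$, and $\eta$ times the number of
marked edges is less than $\gamma_0$. Put $\Lambda=2\sum_v\rho_v$, using the new
radii. Then (i) holds.

For (ii), take the pieces of the paths inside $U$, and shortcut them so that each
$p_v$ is visited once. Their length is at least that of a spanning linear forest
$F$ on the points $p_v$, with both ends of each path joined to the nearest point
of $\partial U$. This length is
\[
\Lambda+\sum_{uv\in F}\ex(uv)+\sum_v(2-\deg_Fv)\ex(v).
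\]
If $F$ uses a non-edge of $G$, or has an end other than $s$ and $t$, this is at
least $\Lambda$. Otherwise $F$ is a Hamilton path of $G$, and it is at least
$\Lambda-\eta w^*$.
\end{proof}

We call such a point set, with its ball, a \emph{gadget}. The gain from one
gadget is too small to pay for rerouting a tour through it, so we use many
together. Take $m^2$ unit balls centered at the points of
$\{0,2,\dots,2m-2\}^2$, and order them row by row in alternating directions.
Place a gadget in each ball, with $\xi$ and $\xi'$ the points where it touches its
predecessor and successor. In the first and last balls, take the missing point to
be antipodal to the other. Only finitely many pairs $(\xi,\xi')$ occur, so a
single $\eta$ serves for all the balls and all $m$.

Finally, replace every point by two coincident \emph{twins}, and call the
resulting multiset $K$. All $m^2$ unit balls lie in a ball of radius $2m$, whose
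center we call the center of $K$.

\subsection*{The random points}
As in \cite{FP}, we rescale and work with $\yn=n^{1/d}\xn$. The next observation
is essentially \cite[Observation 3.1]{FP}.

Pack $[0,n^{1/d}]^d$ with $\lfloor n^{1/d}/24m\rfloor^d$ cubes of side $24m$, and
center a translate of $K$ in each. Given $0<\zeta<1$, call a cube \emph{good} if
the points of $\yn$ in it can be matched bijectively with its translate of $K$,
with matched points at distance less than $\zeta$.

\begin{observation}\label{o.good}
There is a $c_0>0$ such that a.s., for all large $n$, at least $c_0n$ cubes are
good.
\end{observation}
\begin{proof}
All cubes have the same probability of being good, and it tends to a positive
limit. Moving one point changes the number of good cubes by at most $2$. Apply
McDiarmid's inequality \cite{McD} and the Borel--Cantelli lemma.
\end{proof}

We can now state the result from which Theorems \ref{t.main} and \ref{t.bb} both
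follow.

\begin{proposition}\label{p.key}
Given $d\ge2$, $D\ge16$ and $\e\in(0,1]$, there are constants $N$ and
$c_0,\Delta>0$ such that the following holds a.s.\ for all large $n$. There are
$g\ge c_0n$ and an $8$-local family indexed by
$z=(z^1,\dots,z^g)\in(\{0,1\}^N)^g$ such that:
\begin{enumerate}[(i)]
\item each $\tau_e$ depends on at most one block $z^j$;
\item if at most $\e g/16$ blocks are fixed to arbitrary values, then the
remaining cube has a pseudo-expectation of level $D$ for which
$x=(1-\e)\E\tau+\e\pE\tau$ satisfies
\[
c\cdot x\le\tsp(\yn)-\Delta g .
\]
\end{enumerate}
Here $c$ is the vector of distances in $\yn$.
\end{proposition}
\begin{proof}
Take the system from Theorem \ref{t.xor}, the graph $G$, and $\eta$ as above. Let
$\kappa$ bound the size of a set of unit vectors in $\R^d$ with pairwise angles
greater than $\pi/3$. Put $\Delta=\eta\e M/16$, and choose first $m\ge2$ and then
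$\zeta$ so that
\begin{equation}\label{e.const}
4(\kappa+1)m\le\Delta m^2,\qquad 4\zeta|K|\le\Delta m^2 .
\end{equation}
Suppose that there are $q\ge c_0n$ good cubes. They contain $g=qm^2$ gadgets.
Move the points of each good cube to their matched positions in $K$. Call the new
instance $\yn^*$, and its distance vector $c^*$. For every $x\ge0$ with all
degrees $2$,
\begin{equation}\label{e.move}
|c\cdot x-c^*\cdot x|\le2\zeta|K|q\le\tfrac12\Delta g .
\end{equation}

Fix an optimal tour of $\yn^*$ and orient it. We claim that it leaves each copy
of $K$ at most $\kappa$ times. Put the origin at the center of the copy, and let
$a\to a'$ and $b\to b'$ be two edges leaving it, with
$\|a'\|\ge\|b'\|\ge12m$. If the angle between $a'$ and $b'$ were at most $\pi/3$,
then $\|a'-b'\|\le\|a'\|$. Replacing the two edges by $ab$ and $a'b'$ would give a
tour which is shorter by at least
\[
(\|a'\|-2m)+(\|b'\|-2m)-4m-\|a'\|=\|b'\|-8m>0 .
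\]
This proves the claim.

View the tour as a closed polygonal curve, and let $B$ be the ball of radius $2m$
around a copy of $K$. Each maximal run of cities of the copy lies on an arc of the
curve which is contained in $B$ and has its ends on $\partial B$. There are at
most $\kappa$ of these arcs. The unit balls are disjoint, so by Lemma
\ref{l.coins}(ii) the arcs have total length at least
$\sum_j(\Lambda_j-\eta w^*)$, the sum being over the gadgets of the copy.

Replace all but one of the arcs by chords of $B$. Replace the last by a segment to
the point $\xi$ of the first gadget, then the paths of Lemma \ref{l.coins}(i)
through the gadgets in order, using $\pi_{z^j}$ in gadget $j$, and then a segment
to the end of the arc. The chords and the two segments have total length at most
$4(\kappa+1)m$. Do this for every copy; the balls $B$ are disjoint, so the changes
do not interfere. Shortcut the resulting curve to a tour $\tau(z)$ in which twins
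are always visited consecutively and in a fixed order. Only the paths inside the
gadgets depend on $z$. Hence, using \eqref{e.const},
\begin{equation}\label{e.cost}
c^*\cdot\tau(z)=\ell-\eta\sum_{j=1}^g\sat(z^j),\qquad
\ell\le\tsp(\yn^*)+\Delta g+\eta w^*g,
\end{equation}
where $\ell$ does not depend on $z$.

Number the positions starting from the first city of some gadget. Each gadget
occupies a fixed interval of positions, with fixed first and last cities. This
gives (i), and by Lemma \ref{l.graph}(iv) each position is an $8$-junta. Any two of
the orderings differ by a permutation of pairs of twins, which is even. So the
family is $8$-local.

For (ii), give each unfixed block the pseudo-expectation of Theorem \ref{t.xor},
and let $\pE$ be their tensor product. It has level $D$, because its moment matrix
on the monomials of degree at most $D$ is a principal submatrix of a tensor product
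of positive semidefinite matrices. Under $(1-\e)\E+\e\pE$, the value of
$\sat(z^j)$ is $\frac{1+\e}2M\le M$ for an unfixed block, and is nonnegative for a
fixed one. By \eqref{e.cost},
\begin{align*}
c^*\cdot x&\le\tsp(\yn^*)+\Delta g
+\eta Mg\Bigl(\frac12+\frac\e4-\frac{1+\e}2+\frac\e{16}\Bigr)\\
&=\tsp(\yn^*)-2\Delta g .
\end{align*}
The vector $x$ has all degrees $2$, and is nonnegative by \eqref{e.junta}. Applying
\eqref{e.move} to $x$ and to an optimal tour of $\yn$ gives (ii).
\end{proof}

\subsection*{Proof of Theorem \ref{t.main}}
By Proposition \ref{p.tame}, there are constants $D\ge16$ and $\e$ for $R^k$ and
$r=8$ as in Definition \ref{d.tame}. Apply Proposition \ref{p.key} with no blocks
fixed. The resulting point $x$ lies in $R^k_n$, so a.s.
\[
R^k(\yn)\le\tsp(\yn)-c_0\Delta n
\]
for all large $n$. Dividing by $n$ and using \eqref{e.bhh} proves the theorem with
$\gamma=c_0\Delta$.\qed

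\section{The limit of the hierarchies}\label{s.limit}

Here we prove Theorem \ref{t.limit} and Corollary \ref{c.iff}. We use Few's bound
\cite{Few}: any $j\ge1$ points in a $p$-dimensional cube of side $\ell$ lie on a
closed polygon of length $O(\ell j^{\frac{p-1}p})$. Implied constants in this
section depend only on $d$.

\subsection*{Proof of Theorem \ref{t.limit}}
Starting from $[0,1]^d$, split any cube holding more than $k$ points into $2^d$
equal subcubes, assigning each point to one subcube containing it. Continue until
no such cube remains. At most $\min(2^{jd},n/k)$ cubes of side $2^{-j}$ are split.
So the side lengths $\ell_Q$ of all the cubes that arise satisfy
\begin{equation}\label{e.sides}
\sum_Q\ell_Q\le1+2^d\sum_{j\ge0}2^{-j}\min(2^{jd},n/k)
=O\bigl((n/k)^{\frac{d-1}d}\bigr).
\end{equation}
For an unsplit cube $Q$ with point set $S$, let $B_Q$ be the minimum of
\[
\sum_{e\in F}c_e+\sum_{v\in S}(2-\deg_Fv)\dist(v,\partial Q)
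\]
over linear forests $F$ on $S$. This expression is affine in the incidence vector
of $F$. An edge between points $u\in Q$ and $v\in Q'$ of different unsplit cubes
has length at least $\dist(u,\partial Q)+\dist(v,\partial Q')$. It follows that
$c\cdot x\ge\sum_QB_Q$ for every $x\in L^k_n$.

In each unsplit $Q$ take an optimal forest, and join both ends of each path to
their nearest points of $\partial Q$. This produces an even number, at most $2k$,
of boundary points, counted with multiplicity. By Few's bound on each facet, they
and a corner of $Q$ lie on a closed polygon of length
$O(\ell_Qk^{\frac{d-2}{d-1}})$. Add this polygon, together with a second copy of
every other arc between consecutive boundary points. All degrees are now even.
Finally add two copies of every edge of every cube. Each subcube shares a corner
with its parent, so we obtain a connected Eulerian multigraph covering $X$. By
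\eqref{e.sides},
\[
\tsp(X)\le\sum_QB_Q+O\bigl(k^{\frac{d-2}{d-1}}(n/k)^{\frac{d-1}d}\bigr),
\]
and $\frac{d-2}{d-1}-\frac{d-1}d=-\frac1{d(d-1)}$.\qed

\subsection*{Proof of Corollary \ref{c.iff}}
If $k(n)$ is bounded along a subsequence, then along it $P^{k(n)}$ contains a
fixed $R^{k'}$, and Theorem \ref{t.main} applies. For the converse, by Theorem
\ref{t.limit} it suffices to show that for each $j\ge2$ there is a $k$ with
$P^k_n\subseteq L^j_n$ for all large $n$.

Using the coefficients of the convex combinations as variables, $L^j$ is itself a
symmetric linear program, of size at most $n^{j+1}$ for large $n$.

For the other cases let $|S|\le j$. The restriction of $\hk_n$ to $S$ lies in the
polytope given by $0\le x\le1$, degrees at most $2$, and the subtour inequalities
for subsets of $S$. The integer points of this polytope are the linear forests.
It has finite Chv\'atal rank \cite{Ch}, bounded in terms of $j$, which deals with
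Chv\'atal--Gomory and split cuts. After $\binom j2$ rounds of any of the three
lift-and-project procedures, a point is a convex combination of points of $\hk_n$
which are integral on the edges inside $S$; see \cite{Lau}.

For local cuts, partition $V$ into $V\setminus S$ and the single cities of $S$. The
multigraphs in the convex combination have degree at least $2$ at each city of
$S$, and hence exactly $2$. Being connected, they restrict to linear forests on
$S$.\qed

\section{Branch and Bound Algorithms}\label{s.bb}

A branch and bound tree, in the sense of \cite{FP}, labels each node $v$ by a set
$I_v$ of required edges and a set $O_v$ of excluded edges. Both are empty at the
root, and they can only grow along a branch. Every tour obeying the labels of a
non-leaf node must obey those of one of its children. Given a relaxation $P$, the
bound at $v$ is
\[
b_v=\inf\{c\cdot x:\ x\in P_n,\ \ x_e=1\ (e\in I_v),\ \ x_e=0\ (e\in O_v)\}.
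\]
The tree \emph{certifies} $B$ if $b_v\ge B$ at every leaf. An exact algorithm must
produce a tree certifying the length of the optimal tour, whatever its branching
rule and its heuristic for finding tours. The model includes branch and cut with
any adaptive choice of inequalities valid for $P$.

We again work with $\yn$. By Few's bound, $\tsp(\yn)\le Cn$ for a constant
$C=C(d)$.

\subsection*{Proof of Theorem \ref{t.bb}}
As in \cite{FP}, we bound the fraction of a special set of tours that one leaf can
account for. Take $D\ge16$ and $\e$ for $R^k$ and $r=8$, and take the family given
by Proposition \ref{p.key}. Suppose that a tree certifies
$(1-\theta)\tsp(\yn)$, where $\theta<c_0\Delta/C$. Then every leaf has
\begin{equation}\label{e.leaf}
b_v>\tsp(\yn)-\Delta g .
\end{equation}

For a leaf $v$, let $A_v$ be the set of $z$ for which $\tau(z)$ obeys $I_v$ and
$O_v$. The sets $A_v$ cover the cube. By Proposition \ref{p.key}(i), a nonempty
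$A_v$ is a product $A_v^1\times\dots\times A_v^g$, with
$A_v^j\subseteq\{0,1\}^N$.

Suppose that at most $\e g/16$ of the factors are proper subsets of $\{0,1\}^N$.
Fix each of the corresponding blocks to a value in its factor. On the remaining
cube, $\tau_e$ is identically $1$ for $e\in I_v$ and identically $0$ for
$e\in O_v$. So the point $x$ of Proposition \ref{p.key}(ii) obeys $I_v$ and $O_v$.
It also lies in $R^k_n$, by tameness. This contradicts \eqref{e.leaf}.

Hence every $A_v$ has measure at most $(1-2^{-N})^{\e g/16}$, and there are at
least
\[
\exp\bigl(2^{-N}\e c_0n/16\bigr)
\]
leaves. Decreasing $\theta$ if necessary proves the lower bound.

For the upper bound, let the nodes be paths starting at city $1$, with $I_v$ the
edge set of the path and $O_v=\varnothing$. The children of a path are its
extensions by one city, and the child of a spanning path is the tour which closes
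it. Make a node a leaf as soon as the length of $I_v$ is at least $\tsp(\yn)$.
Since $b_v$ is at least that length, the tree certifies $\tsp(\yn)$.

Every internal node is a path of length less than $Cn$, and has at most $n$
children. Let $a=\int_{\R^d}e^{-\|y\|}\,dy\ge1$. Exposing the points one at a
time, we see that the length $L$ of a fixed path with $j$ edges satisfies
$\E e^{-L}\le(a/n)^j$. There are at most $n^j$ such paths, so the expected number
of internal nodes is at most
\[
\sum_{j<n}n^je^{Cn}(a/n)^j\le ne^{Cn}a^n .
\]
By Markov's inequality and the Borel--Cantelli lemma, the tree a.s.\ has
$e^{O(n)}$ nodes.\qed

\section{Final Remarks}\label{s.final}

The proofs of Theorem \ref{t.main} and of the lower bound in Theorem \ref{t.bb}
apply to any tame relaxation. A further class of cutting planes can therefore be
added by checking Definition \ref{d.tame} alone. The main case that we leave open
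is the following.

\begin{q}
Does Theorem \ref{t.main} hold for every linear or semidefinite relaxation of
polynomial size, with no assumption of symmetry?
\end{q}

Our tours cross each gadget in one piece. Formulations without symmetry are known
to describe small subgraphs, such as short cycles, more compactly than symmetric
ones \cite{KPT}. So a different construction may be needed here.

There is also a great distance between the gap given by our proof and the bound of
Theorem \ref{t.limit}.

\begin{q}
Does the gap between $\btsp$ and level $k$ of the Lasserre hierarchy decay
polynomially in $k$, or faster?
\end{q}

\end{document}
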